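\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\m}{\mathsf m}
\newcommand{\s}{\mathsf s}
\newcommand{\n}{\mathsf n}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{\mathcal L^{-1}}

\begin{document}

\title{Density of a diffusion with many interfaces and its functionals,\\ with application in finance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
We find the joint density of an arbitrary regular one-dimensional diffusion, its last visit to a finite set of levels, its local times at these levels and its occupation times of the layers between them. The density has one factor per layer and is analytic in all the time variables, although a single occupation time can have a nowhere bounded density. For piecewise constant coefficients the factors are explicit Gaussian series. We also obtain a series for European option prices under a local volatility model with any number of thresholds, and prove analyticity for uniformly elliptic diffusions with Lipschitz interfaces in any dimension.

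\medskip
{\bf Key words}: multi-skewed Brownian motion, local time, occupation time, last exit decomposition, local volatility model, option pricing}
\end{abstract}

\section{Introduction}

Skew Brownian motion (SBM) with parameter $p$ is obtained from reflected Brownian motion by giving each excursion an independent sign, positive with probability $p$. It is the basic model of diffusion across an interface. Gairat and Shcherbakov \cite{GS}, extending \cite{KS} and \cite{Appu}, found the joint density of its last zero $t$ before time $T$, its time $v$ above zero up to $t$, its position $x$ and its local time $l$. Their formula is
\begin{equation}\label{GS}
2a(x)\,h(v,pl)\,h(t-v,ql)\,h(T-t,|x|),\qquad h(v,y)=\frac{y}{\sqrt{2\pi v^3}}\,e^{-y^2/(2v)},
\end{equation}
where $q=1-p$, and $a(x)$ is $p$ for $x>0$ and $q$ for $x<0$. A drift that is constant on each half-line adds an exponential factor. In this paper we remove both restrictions behind this formula: the single interface and the piecewise constant coefficients.

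The motivating example is a local volatility model (LVM) whose volatility jumps at several thresholds, as in \cite{Sepp}. A change of variable turns it into the multi-skewed Brownian motion \cite{Ramirez} with drift
\begin{equation}\label{SDE}
X_t=X_0+W_t+\int_0^t\mu(X_u)\,du+\sum_{j=1}^N(p_j-q_j)\tilde L^j_t .
\end{equation}
Here $W$ is a standard Brownian motion (BM), $p_j=1-q_j\in(0,1)$, the $\tilde L^j$ are the symmetric local times of $X$ at levels $z_1<\dots<z_N$, and $\mu$ is constant between the levels.

The case of one level is well studied. Sticky analogues of (\ref{GS}) appear in \cite{CM} and \cite{Touhami}. For general diffusions the underlying decomposition is known \cite{PY}, and formulas for the density of the occupation time are given in \cite{WYY} and, for several rays with one junction, in \cite{Yano}.

For several levels, a transition density with two skew points is found in \cite{DMR}, and the joint law of two boundary local times is studied in \cite{Greb}. Laplace transforms of occupation times are computed in \cite{BD} and, for the layered LVM, in \cite{IM}. The handbook \cite{BS} has many formulas for particular diffusions, and the local times of standard BM at a fixed time are described in \cite{Leuridan}.

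We derive the full joint density, at every fixed time, for every regular diffusion and every finite set of levels. It is always analytic, and for equation (\ref{SDE}) we compute it explicitly. One might expect the smoothness to survive when the local times are integrated out. We show that this is false in general, but true under uniform ellipticity, even in higher dimensions.

The proof in \cite{GS} uses a random walk approximation. We work with the diffusion itself and sum over the orders in which it can visit the levels. The factorisation over layers is a form of the Markov property of local times due to Ray \cite{Ray} and Knight \cite{Knight}. The count of paths by last exits, and the Bessel functions that it produces, are those used for Markov chains in \cite{HKST}. Sector estimates for the resulting transforms then give the densities and their analyticity.

Section~\ref{dens} contains the one-dimensional results and Section~\ref{finance} their application to option pricing. Both are proved in Section~\ref{proofs}. Higher dimensions are treated in Section~\ref{multi}.

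\section{Density of a diffusion, its last visit to the levels, occupation and local times}
\label{dens}

Let $X$ be a regular diffusion on an interval $I$, without killing in the interior. Its scale function $\s$ and speed measure $\m$ are arbitrary and are normalised so that the generator is $\frac12\frac{d}{d\m}\frac{d}{d\s}$. Any boundary behaviour is allowed. Absorption at an endpoint is regarded as killing, and events at time $t$ require that $X$ be alive at $t$. Let $\ell^x_t$ be the continuous occupation density with respect to $\m$.

Fix interior points $Z=\{z_1<\dots<z_N\}$. The components $J_0,\dots,J_N$ of $I\setminus Z$, numbered upwards, are called layers. Given $T>0$, put $\rho_j=\m(\{z_j\})$ and
\[
L^j_t=\ell^{z_j}_t,\quad U^j_t=\int_0^t1_{\{X_u\in J_j\}}du,\quad
\tau=\max\{t\le T:X_t\in Z\},\quad V^j=U^j_\tau .
\]
Let $H=\inf\{t>0:X_t\in Z\}$ and $u_j(\lambda,x)=\E_x(e^{-\lambda H};X_H=z_j)$ for $\lambda>0$. In each layer $u_j$ solves $\frac12\frac{d}{d\m}\frac{d}{d\s}u=\lambda u$. With primes denoting $d/d\s$, define
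\[
A_j(\lambda)=-\tfrac12u_j'(z_j+),\quad B_j(\lambda)=\tfrac12u_{j+1}'(z_{j+1}-),\quad
C_j(\lambda)=\tfrac12u_{j+1}'(z_j+)=-\tfrac12u_j'(z_{j+1}-),
\]
whenever the levels involved exist. The last equality is the constancy of the Wronskian. These functions depend only on the layer $J_j$.

For $c>0$ and $\pi/2<\omega<\pi$ let $\Sigma$ be the closed sector $|\arg(\lambda-c)|\le\omega$, with boundary oriented upwards. Write
\[
\Li[F](v)=\frac1{2\pi\ii}\int_{\partial\Sigma}e^{\lambda v}F(\lambda)\,d\lambda .
\]
With $I_0,I_1$ the modified Bessel functions, $a,b>0$ and $\eps\in\{-1,0,1\}$, set
\begin{equation}\label{kernels}
\begin{gathered}
g_j^+(\cdot,a)=\Li[e^{-aA_j}],\qquad g_j^-(\cdot,b)=\Li[e^{-bB_j}],\qquad f_k(\cdot,x)=\Li[u_k(\cdot,x)],\\
g_{j,\eps}(\cdot,a,b)=\Li\Big[C_j\,(a/b)^{\eps/2}\,I_{|\eps|}\big(2C_j\sqrt{ab}\big)\,e^{-aA_j-bB_j}\Big].
\end{gathered}
\end{equation}
We shall show that the functions in brackets continue to $\Sigma$, and that the integrals converge and do not depend on $c$ and $\omega$.

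Let $X_0=z_i$. For $r\le\min(i,k)$ and $s\ge\max(i,k)$, let $E=E_{r,k,s}$ be the event that $X_\tau=z_k$ and that the levels visited by time $T$ are exactly $z_r,\dots,z_s$. On $E$ we keep only the coordinates $V=(V^{r-1},\dots,V^s)$ and $L_T=(L^r_T,\dots,L^s_T)$, since the others vanish. Put
\[
\eps_j=1_{\{j\ge i\}}+1_{\{j\ge k\}}-1,\qquad t=t(v,l)=\sum_jv_j+\sum_j\rho_jl_j ,
\]
so that $\tau=t(V,L_T)$. The main result is as follows.

\begin{theorem}\label{T1}
For $v$ and $l$ with positive coordinates let
\[
\Psi(v,l)=g^-_{r-1}(v_{r-1},l_r)\,\Big(\prod_{j=r}^{s-1}g_{j,\eps_j}(v_j,l_j,l_{j+1})\Big)\,g^+_s(v_s,l_s).
\]
\begin{enumerate}
\item[1)] For every $T>0$ and for $x\notin Z$,
\[
\P(E,\,V\in dv,\,L_T\in dl,\,X_T\in dx)=\Psi(v,l)\,f_k(T-t,x)\,1_{\{t<T\}}\,dv\,dl\,\m(dx).
\]
\item[2)] For every $T>0$,
\[
\P(E,\,V\in dv,\,L_T\in dl,\,X_T=z_k)=\rho_k\Psi(v,l)\,\delta(T-t)\,dv\,dl,
\]
where the delta function eliminates $v_s$.
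\item[3)] $\Psi$ is strictly positive and extends holomorphically to all $v$ with $\mathrm{Re}\,v_j>0$ and all complex $l$. For $x\in J_{k-1}\cup J_k$ the function $f_k(\cdot,x)$ is strictly positive and extends holomorphically to the right half-plane. For other $x\notin Z$ it vanishes.
\end{enumerate}
\end{theorem}

A start at $x_0\notin Z$ is covered by the strong Markov property. One counts the occupation times from the first visit $t_0$ to $Z$, replaces $T$ by $T-t_0$ and multiplies by $f_i(t_0,x_0)\,dt_0$.

For equation (\ref{SDE}) all the integrals can be evaluated. Let $\mu_j$ be the drift in $J_j$ and $d_j$ the width of $J_j$, so that $d_0=d_N=\infty$. Let $\Lambda_n^{(\alpha)}(x)=\sum_{j=0}^n\binom{n+\alpha}{n-j}(-x)^j/j!$ be the Laguerre polynomials, and let $D=-\partial/\partial y$ act on $h(v,y)$. Define
\begin{align*}
\kappa(v,a;d)&=\sum_{n\ge0}\Lambda_n^{(-1)}(2aD)\,h(v,a+2nd),\\
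\kappa_0(v,a,b;d)&=2\sum_{n\ge0}D\,\Lambda_n^{(0)}(2aD)\Lambda_n^{(0)}(2bD)\,h(v,a+b+(2n+1)d),\\
\kappa_1(v,a,b;d)&=4a\sum_{n\ge0}\frac{D^2}{n+1}\,\Lambda_n^{(1)}(2aD)\Lambda_n^{(1)}(2bD)\,h(v,a+b+(2n+2)d),
\end{align*}
and $\kappa_{-1}(v,a,b;d)=\kappa_1(v,b,a;d)$. Each term is a Gaussian density times a polynomial. When a width is infinite, only the term $n=0$ is kept, here and below, with $0\cdot\infty=0$.

\begin{theorem}\label{T2}
Let $X$ solve (\ref{SDE}) with $X_0=z_i$. For $x\in J_{k-1}\cup J_k$ and $t=\sum v_j<T$, the joint density of $(V,\tilde L_T,X_T)$ on $E$ is
\begin{align*}
&2a(x)\prod_{j=r}^{k-1}p_j\prod_{j=k+1}^{s}q_j\;\sum_{n\in\Z}h\big(T-t,|x-z_k|+2nd(x)\big)\\
&\times\kappa(v_{r-1},q_rl_r;d_{r-1})\,\kappa(v_s,p_sl_s;d_s)\prod_{j=r}^{s-1}\kappa_{\eps_j}(v_j,p_jl_j,q_{j+1}l_{j+1};d_j)\\
&\times\exp\Big(\int_{z_i}^x\mu(y)\,dy-\frac12\sum_j\mu_j^2v_j-\frac12\mu(x)^2(T-t)-\sum_j(p_j\mu_j-q_j\mu_{j-1})l_j\Big),
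\end{align*}
where $(a(x),d(x))$ is $(p_k,d_k)$ on $J_k$ and $(q_k,d_{k-1})$ on $J_{k-1}$. The $n$-th terms of $\kappa$ and $\kappa_\eps$ are bounded by $\exp(-2n^2d^2/v+O(n+1))$, locally uniformly in $v>0$ and $a,b\ge0$.
\end{theorem}

For $N=1$ both widths are infinite and $\kappa=h$, so we recover (\ref{GS}) and its version with a two-valued drift. For $\mu=0$ the transforms of the $\kappa_\eps$ are the familiar ones for integrals of squared Bessel processes with given endpoints \cite[Ch.~XI]{RY}.

The density of the occupation time alone is shown in \cite{WYY} to be continuous for a large class of diffusions. The next theorem shows that some restriction is unavoidable there, and that Part 3) of Theorem~\ref{T1} fails without the local times.

\begin{theorem}\label{T3}
There is a Borel function $\sigma>0$, equal to $1$ outside $[-1,1]$ and with $\sigma^{-2}$ locally integrable, with the following property. If $dX_t=\sigma(X_t)dW_t$ and $X_0=0$, then for every $T>0$ the density of $\int_0^T1_{\{X_t>0\}}dt$ is essentially unbounded on every subinterval of $(0,T)$.
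\end{theorem}

\section{Application in finance}
\label{finance}

\subsection{Relationship between the layered LVM and multi-skewed BM}

Fix $0=S_0^*<S_1^*<\dots<S_N^*<S^*_{N+1}=\infty$ and consider, with zero interest rate, the model
\begin{equation}\label{LVM}
dS_t=\sigma(S_t)S_t\,dW_t,\qquad \sigma(S)=\sigma_j>0\ \text{ for }S_j^*\le S<S_{j+1}^* .
\end{equation}
Lemma 1 of \cite{GS}, applied near each threshold, shows that $X_t=\int_1^{S_t}dy/(y\sigma(y))$ solves (\ref{SDE}) with
\[
p_j=\frac{\sigma_{j-1}}{\sigma_{j-1}+\sigma_j},\qquad \mu_j=-\frac{\sigma_j}2,\qquad d_j=\frac1{\sigma_j}\log\frac{S^*_{j+1}}{S^*_j}.
\]
Neighbouring volatilities may coincide, so the spot, the strike, barriers and corridor edges can all be included among the thresholds. The realised variance is $\sum_j\sigma_j^2U^j_T$. Thus Theorem~\ref{T2} gives the pricing density for any claim on the terminal price, the corridor times and the realised variance, with or without barriers.

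\subsection{Option pricing under the layered LVM}

For European options no integration is needed. Let $\Phi$ be the standard normal distribution function and $b_m(T,x)=\E\big((W_T-x)^+\big)^m/m!$ for $m\ge1$. Integration by parts gives
\[
mb_m=Tb_{m-2}-xb_{m-1},\qquad b_0=\Phi(-x/\sqrt T),\quad b_{-1}=(2\pi T)^{-1/2}e^{-x^2/(2T)}.
\]
For $y=(y_0,\dots,y_{N-1})$ near zero put
\[
\gamma_j=\sqrt{1+\sigma_j^2y_0^2/4},\qquad e_j=y_j\,e^{-d_j(\gamma_j-1)/y_0}\ \ (0<j<N),\qquad e_0=e_N=0 .
\]
Let $Q(y)$ be the symmetric tridiagonal $N\times N$ matrix with
\[
Q_{jj}=\sum_{m=j-1}^{j}\frac{\gamma_m(1+e_m^2)}{\sigma_m(1-e_m^2)},\qquad Q_{j,j+1}=-\frac{2\gamma_je_j}{\sigma_j(1-e_j^2)} .
\]
It is holomorphic near zero, and $Q(0)$ is diagonal and invertible. Write $(Q(y)^{-1})_{ik}=\sum_{n\in\Z_+^N}c_ny^n$. Each $c_n$ is found from the $\sigma_j$ and $d_j$ by finitely many arithmetic operations.

\begin{theorem}\label{T4}
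In model (\ref{LVM}) let $S_0=S_i^*$ and $K=S_k^*$. For every $T>0$,
\[
\E(S_T-K)^+=(S_0-K)^++2\sqrt{S_0K}\sum_{n\in\Z_+^N}c_n\,b_{n_0+1}(T,\,n_1d_1+\dots+n_{N-1}d_{N-1}).
\]
The absolute values of the terms with $|n|\ge M$ sum to at most $e^{O(M)}M^{-M/2}$, uniformly for bounded $T$.
\end{theorem}

Only the univariate normal distribution appears here. The formulas of \cite{GS} for one threshold contain a time integral, and those of \cite{IM} are eigenfunction expansions between two barriers.

\section{Proofs}
\label{proofs}

\subsection{Proof of Theorem \ref{T1}}

We use standard facts about diffusions \cite[Ch.~II]{BS}, and the exponential and compensation formulas of excursion theory \cite[Ch.~XII]{RY}. Let $\n_j$ be the excursion measure at $z_j$ associated with $L^j$, and let $\n_j^\pm$ be its upward and downward parts. The excursions that reach a point $y$ have mass $1/(2|\s(y)-\s(z_j)|)$, and from then on they move as $X$ does.

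\begin{lemma}\label{Lexc}
For $\lambda>0$, and for Borel $\varphi\ge0$ vanishing on $Z$,
\begin{gather}
A_j=\n_j^+\big(1-e^{-\lambda H}1_{\{X_H=z_j\}}\big),\qquad B_{j-1}=\n_j^-\big(1-e^{-\lambda H}1_{\{X_H=z_j\}}\big),\label{AB}\\
C_j=\n_j(e^{-\lambda H};X_H=z_{j+1})=\n_{j+1}(e^{-\lambda H};X_H=z_j),\label{C}\\
\n_j\Big(\int_0^He^{-\lambda t}\varphi(X_t)\,dt\Big)=\int u_j(\lambda,x)\varphi(x)\,\m(dx).\label{entr}
\end{gather}
\end{lemma}
{\it Proof of Lemma \ref{Lexc}.}
Let $H_y$ be the hitting time of $y\in J_j$. Then
\[
\n_j^+\big(1-e^{-\lambda(H-H_y)}1_{\{X_H=z_j\}};\,H_y<H\big)=\frac{1-u_j(\lambda,y)}{2(\s(y)-\s(z_j))}.
\]
Monotone convergence as $y\downarrow z_j$ gives the formula for $A_j$. The other formulas in (\ref{AB}) and (\ref{C}) follow in the same way, with dominated convergence for $C_j$.

Now kill $X$ on $Z\setminus\{z_j\}$. The Green function $G(x,y)=\E_x\int e^{-\lambda t}d\ell_t^y$ of the killed process is symmetric, and $G(x,z_j)=u_j(\lambda,x)G(z_j,z_j)$. Hence $\E_{z_j}\int e^{-\lambda t}\varphi(X_t)dt$ is $G(z_j,z_j)$ times the right side of (\ref{entr}). By the compensation formula it is also $G(z_j,z_j)$ times the left side. \hfill$\square$

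\begin{lemma}\label{Lsec}
The functions $A_j$, $B_j$, $C_j$ and $u_j(\cdot,x)$ extend holomorphically to $\mathbb C\setminus(-\infty,0]$. They are $o(|\lambda|)$ at infinity in every sector $\Sigma$.
\end{lemma}
{\it Proof of Lemma \ref{Lsec}.}
The resolvent of $X$ killed at $H$ is $R_\lambda=(\lambda+\mathcal H)^{-1}$, with $\mathcal H\ge0$ self-adjoint in $L^2(I\setminus Z,\m)$. The function $u_j(\lambda)=u_j(\lambda,\cdot)$ is bounded and proportional to the integrable function $G(z_j,\cdot)$ above, so it lies in $L^2$. The Markov property gives
\[
u_j(1)-u_j(\lambda)=(\lambda-1)R_\lambda u_j(1)=(\lambda-1)R_1u_j(\lambda).
\]
Thus $u_j(\lambda)=(1+\mathcal H)(\lambda+\mathcal H)^{-1}u_j(1)$, which is holomorphic in the slit plane with values in $L^2$. The multiplier $(1+\xi)/(\lambda+\xi)$ is bounded for $\lambda\in\Sigma$, $\xi\ge0$, and tends to zero pointwise as $\lambda\to\infty$. By the spectral theorem, $\|u_j(\lambda)\|_2\to0$ in $\Sigma$.

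Insert $e^{-H}-e^{-\lambda H}=(\lambda-1)\int_0^He^{-\lambda t}e^{-(H-t)}dt$ into (\ref{AB}) and (\ref{C}), apply the Markov property at $t$, and use (\ref{entr}). This gives
\[
A_j(\lambda)-A_j(1)=(\lambda-1)\int_{J_j}u_j(\lambda)u_j(1)\,d\m,\quad
C_j(1)-C_j(\lambda)=(\lambda-1)\int_{J_j}u_j(\lambda)u_{j+1}(1)\,d\m,
\]
and the first formula holds for $B_j$ with $u_{j+1}$ in place of $u_j$. Also, $R_1u_j(\lambda)(x)$ is the integral of $u_j(\lambda)$ against the kernel $R_1(x,\cdot)$, which is bounded and integrable. So each of the four functions is a constant plus $\lambda-1$ times the pairing of some $u_j(\lambda)$ with a fixed element of $L^2$. \hfill$\square$

\medskip
The next lemma is stated in several variables for use in Section~\ref{multi}.

\begin{lemma}\label{Linv}
Let $\nu$ be a positive measure on $[0,\infty)^n$. Suppose that its Laplace transform agrees, for real $z_j\ge c$, with a function $F$ holomorphic near $\Sigma^n$. Suppose also that either $F$ has polynomial growth on $\Sigma^n$, or $n=1$ and $\log^+|F(z)|=o(|z|)$ on $\Sigma$. Then on $(0,\infty)^n$ the measure $\nu$ has the density
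\[
(2\pi\ii)^{-n}\int_{(\partial\Sigma)^n}e^{z\cdot v}F(z)\,dz,
\]
which is holomorphic for $|\arg v_j|<\omega-\pi/2$.
\end{lemma}
{\it Proof of Lemma \ref{Linv}.}
The integral converges locally uniformly in the stated region. For $M\ge2$, the $M$-fold primitive of $\nu$ in each variable equals $(2\pi\ii)^{-n}\int e^{z\cdot v}F(z)\prod z_j^{-M}dz$, taken over the lines $\mathrm{Re}\,z_j=c$.

For fixed positive $v$, the function $e^{z\cdot v}F(z)$ has polynomial growth in the wedges between these lines and $\partial\Sigma$. This is clear in the first case. In the second case it is of exponential type and bounded on the sides of each wedge, so it is bounded by the Phragm\'en--Lindel\"of theorem. For large $M$, Cauchy's theorem therefore turns the lines into $\partial\Sigma$, one at a time. It remains to differentiate $M$ times in each variable. \hfill$\square$

\medskip
{\it Proof of Part 3).}
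By Lemma~\ref{Lexc}, $A_j$ and $B_j$ are Laplace exponents of possibly killed subordinators with infinite L\'evy measures, and $C_j$ is the transform of a finite positive measure. Moreover,
\begin{equation}\label{Bessel}
(a/b)^{\eps/2}I_{|\eps|}\big(2C\sqrt{ab}\big)=\sum_{n^\pm\ge0,\ n^+-n^-=\eps}\frac{(Ca)^{n^+}(Cb)^{n^-}}{n^+!\,n^-!}.
\end{equation}
So each bracket in (\ref{kernels}) is the transform of a finite positive measure with no atom at zero. The sum (\ref{Bessel}) is entire in $(a,b)$ and bounded by $e^{|C|(|a|+|b|)}$. By Lemma~\ref{Lsec}, each bracket is therefore at most $e^{o(|\lambda|)}$ in $\Sigma$, locally uniformly in complex $a,b$. Lemma~\ref{Linv} shows that the functions (\ref{kernels}) are the densities of these measures. Letting $\omega\uparrow\pi$ gives the holomorphic extension.

For $x$ next to $z_k$, each of these measures is a convolution of two non-zero measures to which the same argument applies. Indeed, one can split off $e^{-aA_j/2}$ or $e^{-bB_j/2}$, or, for $f_k$, stop at a point between $x$ and $z_k$. The two densities are analytic, hence positive almost everywhere on $(0,\infty)$. Their convolution is then positive everywhere. \hfill$\square$

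\begin{lemma}\label{Lprod}
The following measure has density $\Psi$:
\[
\Pi(dv,dl)=\E\int_0^\infty1\{\text{the levels visited by time $t$ are }z_r,\dots,z_s;\ U_t\in dv,\ L_t\in dl\}\,dL^k_t .
\]
\end{lemma}
{\it Proof of Lemma \ref{Lprod}.}
Fix $\lambda_j>0$ and $\beta_j\ge0$, and evaluate $A_j,B_j,C_j$ at $\lambda_j$. Put $\Delta_j=\beta_j+A_j+B_{j-1}$ and $\mathcal W_t=e^{-\lambda\cdot U_t-\beta\cdot L_t}$. For $X_0=z_j$, let $H'$ be the first time at another level. Lemma~\ref{Lexc} and the exponential and compensation formulas give
\begin{equation}\label{step}
\begin{gathered}
\E_{z_j}\int_0^{H'}\mathcal W_t\,dL_t^j=\int_0^\infty e^{-\Delta_jl}dl=\frac1{\Delta_j},\\
\E_{z_j}(\mathcal W_{H'};X_{H'}=z_{j+1})=\frac{C_j}{\Delta_j},\qquad
\E_{z_j}(\mathcal W_{H'};X_{H'}=z_{j-1})=\frac{C_{j-1}}{\Delta_j}.
\end{gathered}
\end{equation}
By the strong Markov property, the Laplace transform of $\Pi$ is a sum over nearest neighbour walks from $i$ to $k$ with range $\{r,\dots,s\}$. A walk with $N_j$ visits to $j$ has weight $\prod_j\Delta_j^{-N_j}$, multiplied by $C_j$ for each crossing of $J_j$.

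To count the walks, list at each site $j$ the directions of the successive departures. For $j\ne k$ the last departure points towards $k$. These last departures account for exactly one crossing of each of $J_r,\dots,J_{s-1}$. Let $n_j^+$ and $n_j^-$ count the remaining upward and downward crossings of $J_j$. The net number of all upward crossings is $1_{\{j\ge i\}}-1_{\{j\ge k\}}$, so
\[
n_j^+-n_j^-=\eps_j\quad(r\le j<s),\qquad N_j-1=n_j^++n_{j-1}^-,\qquad n_s^+=n_{r-1}^-=0 .
\]

Conversely, take any lists with such counts and such last entries, and follow them from $i$. The prescribed arrivals and departures balance, so the walk can stop only at $k$, with the list at $k$ exhausted. By the same balance, a site with an exhausted list has received all its arrivals. Its neighbour further from $k$ has then used its last entry. By induction all the lists are exhausted. Hence there are $\prod_j(N_j-1)!/(n_j^+!\,n_{j-1}^-!)$ walks with the given counts.

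Now write $(N_j-1)!\,\Delta_j^{-N_j}=\int_0^\infty l_j^{N_j-1}e^{-\Delta_jl_j}dl_j$. The transform of $\Pi$ becomes
\[
\int e^{-\beta\cdot l}\prod_{j=r}^se^{-l_j(A_j+B_{j-1})}\prod_{j=r}^{s-1}\Big(C_j\sum_{n^+-n^-=\eps_j}\frac{(C_jl_j)^{n^+}(C_jl_{j+1})^{n^-}}{n^+!\,n^-!}\Big)\,dl .
\]
Grouping the factors by $\lambda_j$ and using (\ref{Bessel}), we obtain the transform of $\Psi$. \hfill$\square$

\medskip
{\it Proof of Part 1).}
Apply the compensation formula to the excursion from $z_k$ that straddles $T$. For $F\ge0$, and $\varphi\ge0$ vanishing on $Z$,
\[
\E\big(F(V,L_T)\varphi(X_T);E\big)=\int_{\{t<T\}}F(v,l)\;\n_k\big(\varphi(X_{T-t});\,T-t<H\big)\,\Pi(dv,dl).
\]
By (\ref{entr}), for bounded $\varphi$ we have $\n_k(\varphi(X_y);y<H)=\int f_k(y,x)\varphi(x)\m(dx)$ for almost every $y$. This suffices, because by Lemma~\ref{Lprod} the image of $\Pi$ under $t(v,l)$ is absolutely continuous. \hfill$\square$

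\medskip
{\it Proof of Part 2).}
The law of $X_T$ is absolutely continuous with respect to $\m$, so we may assume that $\rho_k>0$. Almost surely no level is first reached at time $T$, so all coordinates of $(V,L_T)$ are positive on $E$. It therefore suffices to test with continuous $F$ of compact support in the open orthant.

Since $1_{\{X_t=z_k\}}dt=\rho_k\,dL_t^k$, Lemma~\ref{Lprod} gives the claim for almost every $T$. The right side is continuous in $T$. By the Markov property, the left side is right-continuous provided that $\P_x(X_\delta=z_k)\to1_{\{x=z_k\}}$ as $\delta\downarrow0$. For $x\ne z_k$ this follows from continuity of paths. For $x=z_k$, let $\zeta$ be the duration of an excursion. Then
\[
\P_{z_k}(X_\delta\ne z_k)=\E_{z_k}\int_0^\delta\n_k(\zeta>\delta-t)\,dL_t^k\le\rho_k^{-1}\,\n_k(\zeta\wedge\delta)\to0 .
\]
This completes the proof of Theorem~\ref{T1}. \hfill$\square$

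\subsection{Proof of Theorem \ref{T2}}

First let $\mu=0$. Then $\m(dx)=w_jdx$ and $d\s=dx/w_j$ on $J_j$, where $w_j/w_{j-1}=p_j/q_j$. With $\bar w_j=(w_{j-1}+w_j)/2$ we have $\tilde L^j=\bar w_jL^j$ and $w_j=2p_j\bar w_j=2q_{j+1}\bar w_{j+1}$. For $\theta=\sqrt{2\lambda}$,
\[
u_k=\frac{\sinh\theta(d(x)-|x-z_k|)}{\sinh\theta d(x)},\qquad A_j=B_j=\frac{w_j}2\,\theta\coth\theta d_j,\qquad C_j=\frac{w_j}2\,\frac{\theta}{\sinh\theta d_j},
\]
with the obvious limits for infinite width.

Change variables from $L$ to $\tilde L$ in Theorem~\ref{T1}. Inside the exponentials and Bessel functions of the layer $J_j$, the factor $w_j/2$ turns the local times into $a=p_jl_j$ and $b=q_{j+1}l_{j+1}$. The remaining factors $w_j/2$, the Jacobian and $\m(dx)=2a(x)\bar w_k\,dx$ give
\[
2a(x)\bar w_k\prod_{j=r}^{s-1}\frac{w_j}2\prod_{j=r}^s\frac1{\bar w_j}=2a(x)\prod_{j=r}^{k-1}p_j\prod_{j=k+1}^sq_j .
\]

It remains to invert the transforms. For $|\xi|<1$ we have the generating function and the Hille--Hardy formula \cite[\S5.1]{Szego}:
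\begin{align*}
\sum_n\Lambda_n^{(\alpha)}(x)\xi^n&=(1-\xi)^{-\alpha-1}e^{-x\xi/(1-\xi)},\\
\sum_n\frac{n!\,\Lambda_n^{(\alpha)}(x)\Lambda_n^{(\alpha)}(y)}{(n+\alpha)!}\,\xi^n&=\frac{e^{-(x+y)\xi/(1-\xi)}}{(1-\xi)(xy\xi)^{\alpha/2}}\,I_\alpha\Big(\frac{2\sqrt{xy\xi}}{1-\xi}\Big),\qquad\alpha=0,1.
\end{align*}
Take $\xi=e^{-2\theta d}$, $x=2a\theta$ and $y=2b\theta$. The first identity gives
\[
e^{-a\theta\coth\theta d}=\sum_n\Lambda_n^{(-1)}(2a\theta)\,e^{-\theta(a+2nd)}.
\]
For $\eps=0,1$ the second gives
\begin{multline*}
\frac{\theta\,(a/b)^{\eps/2}}{\sinh\theta d}\,I_\eps\Big(\frac{2\theta\sqrt{ab}}{\sinh\theta d}\Big)e^{-(a+b)\theta\coth\theta d}\\
=2\theta\sum_n\Big(\frac{2a\theta}{n+1}\Big)^{\eps}\Lambda_n^{(\eps)}(2a\theta)\Lambda_n^{(\eps)}(2b\theta)\,e^{-\theta(a+b+(2n+1+\eps)d)} .
\end{multline*}
The generating function at $\xi=1/2$ also shows that, for $\alpha\in\{-1,0,1\}$ and complex $x$,
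\begin{equation}\label{Lag}
|\Lambda_n^{(\alpha)}(x)|\le\Lambda_n^{(\alpha)}(-|x|)\le2^{n+2}e^{|x|}.
\end{equation}
Choose $c$ so large that $|e^{-2\theta d}|\le1/8$ on $\partial\Sigma$. By (\ref{Lag}) and dominated convergence, $\Li$ can be applied term by term. Since $\Li[\theta^je^{-\theta y}](v)=D^jh(v,y)$ for $y>0$, we obtain $\kappa$ and $\kappa_\eps$. Expanding $u_k$ in a geometric series gives the sum over $\Z$ in the same way.

The bound on the terms follows from (\ref{Lag}) and the identity
\[
D^jh(v,y)=(2\pi v)^{-1/2}e^{-y^2/(2v)}\,\E\big(y/v+\ii W_1/\sqrt v\big)^{j+1}.
\]

Finally, the drift is added by the Girsanov density $\exp(\int_0^T\mu(X)dW-\frac12\int_0^T\mu(X)^2dt)$. For the driftless process the symmetric It\^o--Tanaka formula gives
\[
\int_0^T\mu(X_t)\,dW_t=\int_{z_i}^{X_T}\mu(y)\,dy-\sum_j(p_j\mu_j-q_j\mu_{j-1})\tilde L_T^j .
\]
This yields the exponential factor. \hfill$\square$

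\subsection{Proof of Theorem \ref{T3}}

The density exists by Theorem~\ref{T1} with $Z=\{0\}$, since the occupation time is $V^1$ or $T-V^0$.

Let $\mathcal M$ be the complete metric space of non-negative $w\in L^1[-1,1]$, extended by $1$ to $\R$. In this proof $\ell$ is the local time of a fixed BM. Put $a_u^\pm=\int_{\pm y>0}\ell_u^y\,w(y)dy$, and let $U_T=a_u^+$ for any $u$ with $a_u^++a_u^-=T$. The choice of $u$ is irrelevant, because both terms are non-decreasing. If $w>0$ almost everywhere, then $U_T$ is the occupation time in the theorem for $\sigma=w^{-1/2}$.

The same definition applies to a pair of finite measures on $[0,1]$ and $[-1,0]$ in place of $w\,dy$. If such pairs converge weakly, then almost surely $a^\pm$ converge locally uniformly, and hence so does $U$.

For rational $\alpha\in(0,1)$ and $n\ge1$, let $O_{\alpha,n}$ be the set of $w\in\mathcal M$ such that
\[
\P\Big(\sup_{T\le n}|U_T-\alpha T|<\eta\Big)>n\eta\quad\text{for some }\eta\in(0,1/n).
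\]
This set is open by Fatou's lemma. To see that it is dense, replace a given $w$ on $(-\delta,\delta)$ by
\[
\delta m\big(\alpha1_{(0,1/m)}+(1-\alpha)1_{(-1/m,0)}\big),\qquad m>1/\delta .
\]
The change in $L^1$ is at most $\delta+\int_{-\delta}^\delta w$, whatever $m$ is. In the limit $m\to\infty$ we have $a^+=\alpha\delta\ell^0$ and $a^-=(1-\alpha)\delta\ell^0$ until the BM leaves $(-\delta,\delta)$. With some probability $p_*>0$, the quantity $\delta\ell^0$ exceeds $n$ before that time, and then $U_T=\alpha T$ for all $T\le n$. Fix $\eta<p_*/n$. By Fatou's lemma the modified $w$ lies in $O_{\alpha,n}$ for large $m$.

The sets $\{w:\mathrm{Leb}(w=0)<1/n\}$ are also open and dense. By Baire's theorem, some $w$ that is positive almost everywhere lies in every $O_{\alpha,n}$. For this $w$ and every $T$, the density of $U_T$ is essentially unbounded near every point $\alpha T$. \hfill$\square$

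\subsection{Proof of Theorem \ref{T4}}

Regard $S$ as a diffusion in natural scale with levels $S_j^*$. Then $L^k$ is its semimartingale local time at $K$, and Tanaka's formula gives $\E(S_T-K)^+=(S_0-K)^++\frac12\E L_T^k$.

Let $G_{jk}=\E_{S_j^*}\int_0^\infty e^{-\lambda t}dL_t^k$. Take $\beta=0$ and all $\lambda_j=\lambda$ in (\ref{step}). The strong Markov property gives
\[
(A_j+B_{j-1})G_{jk}-C_jG_{j+1,k}-C_{j-1}G_{j-1,k}=1_{\{j=k\}},\qquad C_0=C_N=0 .
\]
Tridiagonal systems of this kind are also used in \cite{Sepp} and \cite{IM}. Put $\theta_j=(2\lambda+\sigma_j^2/4)^{1/2}$. The solutions in $J_j$ are combinations of $S^{1/2\pm\theta_j/\sigma_j}$, whence
\[
2S_j^*A_j+\tfrac12=2S_{j+1}^*B_j-\tfrac12=\frac{\theta_j}{\sigma_j}\coth\theta_jd_j,\qquad
2\sqrt{S_j^*S_{j+1}^*}\,C_j=\frac{\theta_j}{\sigma_j\sinh\theta_jd_j}.
\]
Set $\theta=\sqrt{2\lambda}$, $y_0=1/\theta$ and $y_j=e^{-\theta d_j}$. Then $\gamma_j=\theta_j/\theta$ and $e_j=e^{-\theta_jd_j}$, so that $G_{ik}=2\theta^{-1}\sqrt{S_0K}\,(Q^{-1})_{ik}$. Write $x_n=\sum_{j\ge1}n_jd_j$. For large $\lambda$,
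\[
\int_0^\infty e^{-\lambda T}\,\tfrac12\E L_T^k\,dT=\frac{G_{ik}}{\theta^2}=2\sqrt{S_0K}\sum_nc_n\,\theta^{-n_0-3}e^{-\theta x_n},
\]
with absolute convergence. The non-negative function $b_m(\cdot,x)$ has transform $\theta^{-m-2}e^{-\theta x}$ for $x\ge0$. Fubini's theorem and uniqueness of transforms give the formula for almost every $T$.

By Cauchy's estimates, $|c_n|\le R^{|n|+1}$ for some $R$. Also, $b_m(T,x)\le\theta^{-m}e^{\theta^2T/2-\theta x}$ for every $\theta>0$. Take $\theta=\sqrt M$, with $M$ so large that $\theta\ge2R$ and all $e^{-\theta d_j}\le1/\theta$. The $n$-th term of the series is then at most $e^{MT/2}(R/\sqrt M)^{|n|+1}$. Summation gives the tail bound. It also shows that the series is continuous in $T$, so the formula holds for every $T$. \hfill$\square$

\section{A note on interfaces in higher dimensions}
\label{multi}

Let $X$ be the diffusion in $\R^d$ with generator $(2w)^{-1}\mathrm{div}(\mathsf a\nabla)$. The symmetric matrix $\mathsf a$ and the scalar $w$ are measurable, bounded and uniformly positive. Taking $\mathsf a=w\,\mathrm{Id}$ with $w$ piecewise constant gives multidimensional SBM.

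Let $\Gamma_1,\dots,\Gamma_N$ be disjoint compact hypersurfaces without boundary, each locally a Lipschitz graph (points, if $d=1$). Denote their surface measures by $\varsigma_i$ and their union by $\Gamma$. Split $\R^d\setminus\Gamma$ into finitely many disjoint open sets $\Omega_j$. Put $\m=w\,dx$, and let $L^i$ be the local time on $\Gamma_i$, that is, the additive functional with Revuz measure $\varsigma_i$. Let $H$ be the entrance time of $\Gamma$. On $\{H\le T\}$ define $\tau$ and $V^j=U^j_\tau$ as before, with $\Gamma$ and $\Omega_j$ in place of $Z$ and $J_j$.

We do not obtain a product formula in this setting, but the regularity persists.

\begin{theorem}\label{T5}
Let the starting point $x_0$ be arbitrary. On the set where all $v_j,l_i>0$ and $\sum v_j<T$, the vector $(V,L_T,X_T)$ has a density, which is a real analytic function of $(T,v,l)$ with values in $L^1(\R^d)$. The same holds if some or all of the local times are omitted. Moreover, the time spent in a bounded Lipschitz domain up to time $T$ has a real analytic density on $(0,T)$.
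\end{theorem}

Let $\|\cdot\|$ be the norm of $H^1=H^1(\R^d)$ and $\mathcal E(u,\psi)=\frac12\int\mathsf a\nabla u\cdot\nabla\bar\psi\,dx$. Define
\[
\mathcal Q(u,\psi)=\mathcal E(u,\psi)+\sum_j\lambda_j\int_{\Omega_j}u\bar\psi\,d\m+\sum_i\beta_i\int u\bar\psi\,d\varsigma_i .
\]
The key point is that $\mathcal Q$ stays invertible when its parameters move independently beyond the right half-plane.

\begin{lemma}\label{Lform}
There is a sector $\Sigma$ such that $u\mapsto\mathcal Q(u,\cdot)$ is an isomorphism from $H^1$ onto its antidual whenever all $\lambda_j\in\Sigma$ and all $\beta_i\in\Sigma\cup\{0\}$. The norm of the inverse is $O(\max_j|\lambda_j|)$.
\end{lemma}
{\it Proof of Lemma \ref{Lform}.}
Take $\omega=\pi/2+\epsilon$ with $\epsilon<1$, and take $c$ large. Let $F$ be the norm of $\mathcal Q(u,\cdot)$, and put
\[
P=\int|\nabla u|^2,\qquad \Xi=P+\max_j|\lambda_j|\,F\|u\|.
\]
The constants in $\lesssim$ do not depend on $u$, $\lambda$, $\beta$ or $\epsilon$.

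Fix $j$, and let $\delta=|\lambda_j|^{-1/2}$ and $\eta=\min(1,\mathrm{dist}(\cdot,\Omega_j^c)/\delta)$. This cutoff vanishes on $\Gamma$ and on the other sets $\Omega_{j'}$. Testing with $\psi=\eta^2u$ therefore gives
\[
\delta^{-2}\int|\eta u|^2\lesssim\Xi+\delta^{-1}P^{1/2}\Big(\int|\eta u|^2\Big)^{1/2},\qquad\text{hence}\qquad \delta^{-2}\int|\eta u|^2\lesssim\Xi .
\]
We also have $\int_{\Omega_j}|u|^2\lesssim\int|\eta u|^2+\delta^2P$. To see this, work in finitely many charts in which $\Gamma$ is a Lipschitz graph. A vertical shift by a fixed multiple of $\delta$ moves the points of $\Omega_j$ where $\eta<1$ into $\{\eta=1\}$, and one integrates $\nabla u$ along the shift. It follows that
\[
|\lambda_j|\int_{\Omega_j}|u|^2\lesssim\Xi\quad\text{for all }j,\qquad \|u\|^2\lesssim\Xi .
\]
Next, test with $\chi u$, where $\chi$ is a fixed Lipschitz cutoff equal to $1$ on $\Gamma_i$ and to $0$ on the other interfaces. The last display then gives $|\beta_i|\int|u|^2d\varsigma_i\lesssim\Xi$.

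Finally, $\mathrm{Re}\,z\ge-\epsilon|z|$ on $\Sigma$. Taking the real part of $\mathcal Q(u,u)$, we obtain $P\lesssim\epsilon\,\Xi+F\|u\|$. For small $\epsilon$ this yields $\|u\|^2\lesssim\Xi\lesssim\max_j|\lambda_j|\,F\|u\|$. The adjoint form has the conjugate parameters and obeys the same bound, so the map is also onto. \hfill$\square$

\medskip
{\it Proof of Theorem \ref{T5}.}
Put $\bar\m=\m+\sum\varsigma_i$, so that $H^1\subset L^2(\bar\m)$ by the trace theorem. Let $R_\alpha$ be the resolvent of $X$ and $G_\alpha$ its kernel with respect to $\m$. Let $R^\Gamma_\alpha$ be the resolvent of $X$ killed at $H$. We use three standard facts.
\begin{enumerate}
\item[(a)] The transition density has a Gaussian upper bound \cite{SC}. Its $L^p(\bar\m)$ norm is thus $O(t^{-d/2+(d-1)/(2p)})$ for $t\le1$. Consequently $\sup_x\int G_1(x,y)^p\,\bar\m(dy)<\infty$ for all $p\ge1$ close enough to $1$.
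\item[(b)] A self-adjoint semigroup with a Gaussian upper bound is bounded holomorphic of angle $\pi/2$ on $L^1$ \cite{Ouh}. By duality, $R_\alpha$ and $R_\alpha^\Gamma$ are holomorphic and bounded on $\Sigma$ as operators in $L^\infty(\m)$.
\item[(c)] For bounded $f\in L^2(\bar\m)$, the potential $u=G_\alpha(f\bar\m)$ lies in $H^1$ and satisfies $\mathcal E(u,\psi)+\alpha\int u\bar\psi\,d\m=\int f\bar\psi\,d\bar\m$. A $1$-excessive function dominated by the $1$-equilibrium potential of $\Gamma$ lies in a fixed ball of $H^1$. All these functions are quasi-continuous, so their values on $\Gamma$ are their traces \cite[Chs.~2, 4, 5]{FOT}.
\end{enumerate}

For bounded $\varphi\ge0$ and real $z=(\alpha,\lambda,\beta)$ with $\alpha,\lambda_j>0$ and $\beta_i\ge0$, define
\[
u_z(x)=\int_0^\infty\E_x\big(e^{-\alpha(T-\tau)-\lambda\cdot V-\beta\cdot L_T}\varphi(X_T);\,H\le T\big)\,dT,\qquad h_\alpha=(R_\alpha-R_\alpha^\Gamma)\varphi .
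\]
Call a function of $z$, linear in $\varphi$, \emph{tame} in a Banach space if it extends holomorphically near the product of the sectors of Lemma~\ref{Lform}, with norm at most $\|\varphi\|_\infty$ times a polynomial in $|z|$. Let $\mathcal B$ be the space of bounded Borel functions with the supremum norm. We show that $u_z$ is tame in $\mathcal B$.

{\it Step 1: the function $h_\alpha$.} It is tame in $\mathcal B$ by (b), the identity $R_\alpha=R_1(1-(\alpha-1)R_\alpha)$ and its analogue for $R^\Gamma_\alpha$. By (c), $R_1-R_1^\Gamma$ is bounded from $L^\infty$ to $H^1$. The resolvent equation gives
\[
h_\alpha=\big(1-(\alpha-1)R_\alpha^\Gamma\big)(R_1-R_1^\Gamma)\big(1-(\alpha-1)R_\alpha\big)\varphi .
\]
By (b) and the spectral theorem, $h_\alpha$ is therefore also tame in $H^1$.

{\it Step 2: an equation for $u_z$.} Put $Y_t=\sum(\lambda_j-\alpha)U_t^j+\beta\cdot L_t$. The exponential in $u_z$ is $e^{-\alpha T-Y_\tau}$, and
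\[
e^{-Y_\tau}=1-\int_0^\tau e^{-(Y_\tau-Y_t)}\,dY_t .
\]
The condition $t\le\tau$ means that $X$ visits $\Gamma$ during $[t,T]$. The Markov property at $t$ thus gives
\begin{equation}\label{inteq}
u_z=h_\alpha-G_\alpha(u_z\nu_\alpha),\qquad \nu_\alpha=\sum_j(\lambda_j-\alpha)1_{\Omega_j}\m+\sum_i\beta_i\varsigma_i .
\end{equation}
All integrals converge absolutely, and $u_z\in L^2(\bar\m)$, because $0\le u_z\le h_{\alpha'}$ with $\alpha'=\min(\alpha,\min_j\lambda_j)$. By (c), $u_z\in H^1$ and
\[
\mathcal Q(u_z,\psi)=\mathcal E(h_\alpha,\psi)+\alpha\int h_\alpha\bar\psi\,d\m .
\]
Lemma~\ref{Lform} shows that $u_z$ is tame in $H^1$, and hence in $L^2(\bar\m)$.

{\it Step 3: pointwise values.} By the resolvent equation, (\ref{inteq}) can be written as $u_z=f+\mathcal Ku_z$. Here $f=h_\alpha+(\alpha-1)R_1h_\alpha$ is tame in $\mathcal B$, and $\mathcal Ku=-G_1(u\nu_1)$ is affine in $z$. By (a) and Young's inequality, $\mathcal K$ is bounded on $\mathcal B$, and some power $\mathcal K^M$ maps $L^2(\bar\m)$ into $\mathcal B$. Hence $u_z=\sum_{m<M}\mathcal K^mf+\mathcal K^Mu_z$ is tame in $\mathcal B$.

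{\it Step 4: inversion.} For real $z$ the functional $\varphi\mapsto u_z(x_0)$ lies in the closed subspace $L^1$ of $(L^\infty)^*$. By analytic continuation it does so for all $z$. Apply Lemma~\ref{Linv} for each $\varphi\ge0$. The law of $(T-\tau,V,L_T,X_T)$, integrated over $T$, then has a density given by an $L^1$-valued contour integral, which is analytic in the time variables. Since $\tau=\sum V^j$, this identifies the required density for almost every $T$. It is valid for every $T$, because both sides are continuous in $T$ when tested with continuous functions of compact support in the open set under consideration. Here we use $\P(X_T\in\Gamma)=0$.

To omit $L^i$, fix $\beta_i=0$. For the last assertion, let $\Omega_1$ be the domain and $\Omega_0$ its exterior. Take $\beta=0$, $\varphi=1_{\Omega_j}$ and $\alpha=\lambda_j$, and sum over $j=0,1$. This shows that $\int_0^\infty\E(e^{-\lambda\cdot U_T};H\le T)\,dT$ is tame, and Step 4 applies again. \hfill$\square$

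\end{document}
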